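\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathsf{D}}
\newcommand{\Dfb}[1][R]{\mathsf{D}^{\mathrm f}_{\mathrm b}(#1)}
\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\HH}{\mathrm H}
\newcommand{\xra}{\xrightarrow}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\qpd}{\operatorname{qpd}}
\newcommand{\qid}{\operatorname{qid}}
\newcommand{\depth}{\operatorname{depth}}
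\newcommand{\hsup}{\operatorname{hsup}}
\newcommand{\hinf}{\operatorname{hinf}}
\newcommand{\amp}{\operatorname{amp}}
\newcommand{\cx}{\operatorname{cx}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\cidim}{\operatorname{CI-dim}}
\newcommand{\ciid}{\operatorname{CI-id}}
\newcommand{\ciuid}{\operatorname{CI^*-id}}

\begin{document}
\title{Nilpotent cohomology operators and quasi-homological dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dey, Ferraro, and Gheibi that finite complete intersection dimension implies finite quasi-projective dimension for finitely generated modules over a commutative Noetherian ring. Their argument lowers complexity at one prime at a time and then inducts on the perfect locus. We replace both inductions by one ascending chain of submodules of $\Ext^2_R(M,M)$. The resulting complex does not depend on a prime ideal or on a quasi-deformation. For this reason it also yields the injective version of the theorem without a dualizing complex, which answers a question of the same authors.
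\end{abstract}

\maketitle

\section{Introduction}

The complete intersection dimension of Avramov, Gasharov, and Peeva \cite{AGP} singles out the modules that behave homologically like modules over a complete intersection. Over a local ring $R$, a finitely generated module $M$ has finite complete intersection dimension if there is a flat local map $R\to S$, and a presentation of $S$ as a local ring $Q$ modulo a regular sequence, such that $S\otimes_RM$ has finite projective dimension over $Q$.

The \emph{quasi-projective dimension} of Gheibi, Jorgensen, and Takahashi \cite{GJT} is defined without changing rings. It is finite when some non-exact bounded complex of projective modules has all of its homology modules isomorphic to finite direct sums of copies of $M$. In the situation above, such a complex is easy to find for $S\otimes_RM$: one reduces a finite free $Q$-resolution modulo the regular sequence. Whether one exists over $R$ was asked in \cite[Question~3.9]{GJT}. Dey, Ferraro, and Gheibi \cite[Corollaries~3.5 and~3.6]{DFG} recently proved that, for a finitely generated module $M$ over any commutative Noetherian ring,
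\[
\cidim_RM<\infty\quad\Longrightarrow\quad\qpd_RM<\infty,
\]
and that the two numbers then agree if $R$ is local. The purpose of this paper is to give a simpler proof. We obtain the equality for nonlocal rings as well.

The proof in \cite{DFG} builds on Bergh's reduction of complexity \cite{Bergh}. At a chosen prime, Gulliksen's finiteness theorem is descended to a central subalgebra of the Ext algebra \cite[Theorem~4.9]{AGP}. That subalgebra contains an element acting injectively on cohomology in large degrees \cite[Lemma~2.5]{BIKO}, and rationality of Poincar\'e series shows that its cone has smaller complexity. Induction on complexity gives a complex that is perfect at the chosen prime. A second induction, on the perfect locus, deals with the other primes.

Our approach is to make the cohomology operators of $Q\to S$ nilpotent. Starting from $M$, we repeatedly take the cone of a power of a degree two map. We require only that this map extend to a family of maps on the earlier complexes, commuting with the finitely many arrows used so far. Each family has a component in the Noetherian module $\Ext^2_R(M,M)$, and we stop when no family has its component outside the span of those already used. The requirement is a finite system of linear equations, so it is compatible with every flat extension of $R$, and cohomology operators satisfy it automatically. A short induction shows that they are nilpotent on the last cone. Gulliksen's theorem, applied once over $S$, then shows that this cone is perfect. The argument uses no complexity, no Poincar\'e series, no choice of an injectively acting element, and no induction on primes.

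Several ingredients come from earlier work. Iterated cones of self-maps are Bergh's device, and taking high powers to control their homology is the idea of \cite[Lemma~3.1]{DFG}. That commutation relations are compatible with flat base change is the idea behind \cite[Theorem~4.9]{AGP}. Our Lemma~\ref{lem:nil} is a variant of the usual annihilation argument for Koszul objects; see \cite{AI,BIK}. What we add is the use of compatible families and the stopping rule. In related work, Letz \cite[5.8 and 5.9]{Letz} shows that complexes of finite complete intersection dimension are proxy small, which does not prescribe the homology of a perfect complex. Matsui \cite{Matsui} extends quasi-projective dimension to complexes, and proves its finiteness over complete intersection quotients of regular local rings with infinite residue field.

The same cone serves for Gheibi's \emph{quasi-injective dimension} \cite{Gheibi}. For a finitely generated module $M$ over any commutative Noetherian ring, we prove
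\[
\ciid_RM<\infty\quad\Longrightarrow\quad\qid_RM=\ciid_RM.
\]
In \cite{DFG} the finiteness of $\qid_RM$ is obtained for rings with a dualizing complex, and \cite[Question~4.4]{DFG} asks whether this assumption can be dropped.

Section~2 fixes notation and states the standard results that we use. Section~3 contains the construction and the proof of the main theorem. Section~4 treats the injective dimensions.

\section{Background}

All rings are commutative and Noetherian, and $R$ denotes such a ring. For a maximal ideal $\m$ we set $\kk(\m)=R/\m$. Complexes are indexed homologically. We write $\sup X$ and $\inf X$ for the highest and lowest degrees in which $X$ has a nonzero term, and $\hsup X$ and $\hinf X$ for the same invariants of $\HH(X)$. We set $\amp X=\hsup X-\hinf X$. The complexes whose total homology is finitely generated form the subcategory $\Dfb$ of the derived category $\D(R)$.

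\subsection*{Ext and flat base change}
For $X,Y\in\Dfb$, set
\[
\Ext_R(X,Y)=\bigoplus_{n\in\mathbb Z}\Ext^n_R(X,Y),\qquad \Ext^n_R(X,Y)=\Hom_{\D(R)}(X,\Sigma^nY).
\]
We write composition as a product and omit the shifts. We call $\Ext_R(X,Y)$ \emph{bounded} if it is nonzero in only finitely many degrees. Each $\Ext^n_R(X,Y)$ is a finitely generated $R$-module. For a flat $R$-algebra $S$, the natural map
\begin{equation}\label{eq:base}
S\otimes_R\Ext^n_R(X,Y)\longrightarrow\Ext^n_S(S\otimes_RX,S\otimes_RY)
\end{equation}
is bijective and respects composition.

\subsection*{Projective and injective dimensions}
The following facts about a nonzero $X\in\Dfb$ can be found in \cite[Chapters~16 and~17]{CFH}. If $R$ is local with residue field $\kk$, then $\pd_RX$ is finite if and only if $\Ext_R(X,\kk)$ is bounded, and $\id_RX$ is finite if and only if $\Ext_R(\kk,X)$ is bounded. Each of the formulas
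\begin{equation}\label{eq:AB}
\pd_RX=\depth R-\depth_RX,\qquad \id_RX=\depth R-\hinf X
\end{equation}
holds when its left side is finite. Here $\depth_RX$ is the least $n$ with $\Ext^n_R(\kk,X)\ne0$.

For arbitrary $R$, both dimensions are the suprema of their local values at the maximal ideals. The complex $X$ is \emph{perfect} if it is isomorphic in $\D(R)$ to a bounded complex of finitely generated projective modules. It is perfect as soon as $X_\m$ has finite projective dimension for every maximal ideal $\m$; see \cite[Theorem~17.3.28]{CFH}.

\subsection*{Quasi-projective and quasi-injective dimensions}
Let $M$ be a nonzero module. Consider the non-exact bounded complexes $C$ such that each $\HH_i(C)$ is isomorphic to $M^{\oplus a_i}$ for some integer $a_i\geq0$. Such a complex is a \emph{finite quasi-projective resolution} of $M$ if its terms are projective, and a \emph{finite quasi-injective resolution} if its terms are injective. Letting $F$ and $I$ range over these two kinds of resolutions, one sets
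\[
\qpd_RM=\inf_F\{\sup F-\hsup F\},\qquad \qid_RM=\inf_I\{\hinf I-\inf I\}.
\]
Every dimension in this paper takes the value $-\infty$ on the zero module.

\subsection*{Complete intersection dimensions}
Let $R$ be local. A \emph{quasi-deformation} is a pair of local maps $R\to S\leftarrow Q$, where $S$ is flat over $R$ and is the quotient of $Q$ by a $Q$-regular sequence. For $M\in\Dfb$ one defines
\[
\cidim_RM=\inf\{\pd_Q(S\otimes_RM)-\pd_QS\},\qquad
\ciid_RM=\inf\{\id_Q(S\otimes_RM)-\pd_QS\},
\]
with infima over all quasi-deformations \cite{AGP,SW04,SW08}. The invariant $\ciuid_RM$ is defined like $\ciid_RM$, but allowing only those $S$ that have Gorenstein formal fibers and Gorenstein closed fiber over $R$. In particular $\ciid_RM\leq\ciuid_RM$. For $M\neq0$, each of the formulas
\begin{equation}\label{eq:ciAB}
\begin{gathered}
\cidim_RM=\depth R-\depth_RM,\\
\ciid_RM=\depth R-\hinf M,\qquad \ciuid_RM=\depth R-\hinf M
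\end{gathered}
\end{equation}
holds when its left side is finite. We need the first only for modules, where it is \cite[Theorem~1.4]{AGP}; the others are \cite[Proposition~2.11]{SW08}. Over a nonlocal ring, the three dimensions are defined as the suprema of their local values at the maximal ideals.

\subsection*{Cohomology operators}
By an \emph{operator} $\chi$ on a ring $S$ we mean a choice of $\chi^U\in\Ext^2_S(U,U)$ for each $U\in\Dfb[S]$ such that
\[
\chi^Vg=g\chi^U\qquad\text{for all }g\in\Ext_S(U,V).
\]
We use the following classical theorem of Gulliksen \cite{Gulliksen}; see also \cite[Section~1]{Eisenbud}. The version for complexes is in \cite[2.7 and 5.1]{AS}, and is summarized in \cite[2.4]{AINS}.

\begin{theorem}[Gulliksen]\label{thm:gulliksen}
Let $S$ be the quotient of a local ring $Q$ by a regular sequence of length $c$. There are operators $\chi_1,\dots,\chi_c$ on $S$ such that, whenever $U,V\in\Dfb[S]$ and $\Ext_Q(U,V)$ is bounded, the graded module $\Ext_S(U,V)$ is finitely generated over $S[\chi_1,\dots,\chi_c]$.
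\end{theorem}

\begin{rem}\label{rem:bounded}
Suppose in addition that all the $\chi_i^U$ are nilpotent, or that all the $\chi_i^V$ are. Then $\Ext_S(U,V)$ is finitely generated over $S[\chi_1,\dots,\chi_c]/(\chi_1^n,\dots,\chi_c^n)$ for some $n$, so it is bounded.
\end{rem}

\section{Complete intersection dimension and quasi-projective resolutions}

We begin with two elementary lemmas on cones. The first is the observation made in \cite[Lemma~3.1]{DFG}; we include its proof.

\begin{lemma}\label{lem:homology}
Let $X\to\Sigma^lX\to Y\to\Sigma X$ be an exact triangle in $\Dfb$. If $l>\amp X+1$, then $\HH(Y)\cong\Sigma\HH(X)\oplus\Sigma^l\HH(X)$.
\end{lemma}

\begin{proof}
Set $t=\hsup X+1$. The homology of $\Sigma X$ lies in degrees at most $t$, and that of $\Sigma^lX$ in degrees greater than $t$. The long exact sequence therefore gives $\HH_i(Y)\cong\HH_i(\Sigma X)$ for $i\leq t$ and $\HH_i(Y)\cong\HH_i(\Sigma^lX)$ for $i>t$.
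\end{proof}

\begin{lemma}\label{lem:nil}
Let $S$ be a ring, let $\eta\in\Ext^2_S(X,X)$, let $n\geq1$, and let
\[
X\xra{\ \eta^n\ }\Sigma^{2n}X\xra{\ u\ }Y\xra{\ v\ }\Sigma X
\]
be an exact triangle in $\Dfb[S]$. Suppose that $\alpha\in\Ext^2_S(X,X)$ and $\beta\in\Ext^2_S(Y,Y)$ satisfy
\[
\alpha\eta=\eta\alpha,\qquad \beta u=u\alpha,\qquad \alpha v=v\beta.
\]
If $\alpha-s\eta$ is nilpotent for some $s\in S$, then $\beta$ is nilpotent.
\end{lemma}

\begin{proof}
Write $\alpha=(\alpha-s\eta)+s\eta$. The summands commute and the first is nilpotent. For large $p$, the binomial theorem thus gives $\alpha^p=\eta^n\gamma=\gamma\eta^n$, with $\gamma$ a polynomial in $\alpha$ and $\eta$. Since $u\eta^n=0$ and $\eta^nv=0$, we get
\[
\beta^pu=u\alpha^p=0\qquad\text{and}\qquad v\beta^p=\alpha^pv=0.
\]
By the first equality, $\beta^p=wv$ for some $w\in\Ext_S(X,Y)$. By the second, $\beta^{2p}=wv\beta^p=0$.
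\end{proof}

The next result is the heart of the proof. It requires no hypothesis on the homological dimensions of $M$.

\begin{proposition}\label{prop:tower}
Let $M\in\Dfb$ be nonzero. There is a complex $X\in\Dfb$ with the following properties.
\begin{enumerate}
\item $X$ is obtained from $M$ by finitely many shifts and cones.
\item $\HH(X)$ is a nonempty finite direct sum of shifts of $\HH(M)$.
\item For every flat $R$-algebra $S$ and every operator $\chi$ on $S$, the element $\chi^{S\otimes_RX}$ is nilpotent.
\end{enumerate}
\end{proposition}

\begin{proof}
We construct complexes $X_j$ and submodules $N_j\subseteq\Ext^2_R(M,M)$, starting from $X_0=M$ and $N_0=0$. Suppose that we have $X_0,\dots,X_j$ and $N_j$, along with elements $\eta_i\in\Ext^2_R(X_i,X_i)$ and exact triangles
\begin{equation}\label{eq:triangle}
X_i\xra{\ \eta_i^{n_i}\ }\Sigma^{2n_i}X_i\xra{\ u_i\ }X_{i+1}\xra{\ v_i\ }\Sigma X_i
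\end{equation}
for $0\leq i<j$. Let $Z_j$ be the $R$-module of families $\theta=(\theta_0,\dots,\theta_j)$, with $\theta_i\in\Ext^2_R(X_i,X_i)$, such that
\begin{equation}\label{eq:commute}
\theta_i\eta_i=\eta_i\theta_i,\qquad \theta_{i+1}u_i=u_i\theta_i,\qquad \theta_iv_i=v_i\theta_{i+1}\qquad\text{for }0\leq i<j.
\end{equation}
If $\theta_0\in N_j$ for every $\theta\in Z_j$, we stop. Otherwise, choose $\zeta\in Z_j$ with $\zeta_0\notin N_j$ and set
\[
N_{j+1}=N_j+R\zeta_0,\qquad \eta_j=\zeta_j.
\]
Choose $n_j$ with $2n_j>\amp X_j+1$, and define $X_{j+1}$ by the triangle \eqref{eq:triangle} for $i=j$.

The $N_j$ form a strictly ascending chain in the Noetherian module $\Ext^2_R(M,M)$, so the process stops at some $j=r$. Set $X=X_r$. Then (1) is clear, and (2) follows from Lemma~\ref{lem:homology}.

To prove (3), write $(-)'$ for $S\otimes_R-$. The module $Z_j$ is the kernel of a linear map between finite direct sums of Ext modules. By flatness and \eqref{eq:base}, the module $Z_j'$ therefore consists of all families $\theta_i\in\Ext^2_S(X_i',X_i')$ that satisfy \eqref{eq:commute} with $\eta_i',u_i',v_i'$ in place of $\eta_i,u_i,v_i$. Likewise $N_j'$ is a submodule of $\Ext^2_S(M',M')$. We claim that, for $0\leq j\leq r$,
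\begin{equation}\label{eq:claim}
\theta\in Z_j'\ \text{ and }\ \theta_0\in N_j'\quad\Longrightarrow\quad\theta_j\text{ is nilpotent.}
\end{equation}
This holds for $j=0$, since $N_0'=0$. Assume it for some $j<r$, and let $\zeta\in Z_j$ be the family chosen at step $j$. Given $\theta\in Z_{j+1}'$ with $\theta_0\in N_{j+1}'$, pick $s\in S$ with $\theta_0-s\zeta_0'\in N_j'$. The induction hypothesis applies to $(\theta_0,\dots,\theta_j)-s\zeta'\in Z_j'$ and shows that $\theta_j-s\eta_j'$ is nilpotent. Lemma~\ref{lem:nil}, with $\alpha=\theta_j$ and $\beta=\theta_{j+1}$, now shows that $\theta_{j+1}$ is nilpotent. This proves \eqref{eq:claim}.

Since the process stopped at $r$, the projection $\theta\mapsto\theta_0$ maps $Z_r$ into $N_r$, and hence $Z_r'$ into $N_r'$. An operator $\chi$ commutes with all morphisms, so $(\chi^{X_0'},\dots,\chi^{X_r'})$ belongs to $Z_r'$. By \eqref{eq:claim}, its last entry is nilpotent.
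\end{proof}

We can now prove the main result, first for complexes and then for modules.

\begin{theorem}\label{thm:main}
Let $R$ be a commutative Noetherian ring, and let $M\in\Dfb$ be nonzero. If $\cidim_RM<\infty$, then the complex $X$ of Proposition~\ref{prop:tower} is perfect.
\end{theorem}

\begin{proof}
Let $\m$ be a maximal ideal. Choose a quasi-deformation $R_\m\to S\leftarrow Q$ with $\pd_Q(S\otimes_RM)<\infty$. By property (1) of $X$, we also have $\pd_Q(S\otimes_RX)<\infty$, so $\Ext_Q(S\otimes_RX,S/\m S)$ is bounded. As $S$ is flat over $R$, property (3) shows that the operators of Theorem~\ref{thm:gulliksen} are nilpotent on $S\otimes_RX$. By Remark~\ref{rem:bounded}, the graded module
\[
\Ext_S(S\otimes_RX,S/\m S)\cong S\otimes_{R_\m}\Ext_{R_\m}(X_\m,\kk(\m))
\]
is bounded. Since $S$ is faithfully flat over $R_\m$, it follows that $\pd_{R_\m}X_\m<\infty$. This holds for every $\m$, so $X$ is perfect.
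\end{proof}

\begin{cor}\label{cor:qpd}
Let $R$ be a commutative Noetherian ring and $M$ a finitely generated $R$-module. If $\cidim_RM<\infty$, then $\qpd_RM<\infty$. Moreover, in this case $\qpd_RM=\cidim_RM$.
\end{cor}

\begin{proof}
We may assume $M\neq0$. By Theorem~\ref{thm:main}, the complex $X$ is isomorphic to a bounded complex of projective modules. By property (2), that complex is a finite quasi-projective resolution of $M$. Hence $\qpd_RM<\infty$.

For the equality, let $F$ be any finite quasi-projective resolution of $M$, and let $\m\in\Supp_RM$ be maximal. All nonzero homology modules of $F_\m$ have the same depth as $M_\m$. The corner term of the spectral sequence
\[
\Ext^p_{R_\m}(\kk(\m),\HH_q(F_\m))\Longrightarrow\Ext^{p-q}_{R_\m}(\kk(\m),F_\m)
\]
thus gives $\depth F_\m=\depth M_\m-\hsup F$. By \eqref{eq:AB} and \eqref{eq:ciAB}, we get $\pd_{R_\m}F_\m=\cidim_{R_\m}M_\m+\hsup F$. Taking suprema yields
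\[
\pd_RF-\hsup F=\cidim_RM.
\]
Finally, $\sup F\geq\pd_RF$, and equality is attained on replacing $F$ by a suitable bounded projective resolution of it.
\end{proof}

\begin{rem}
Complexity plays no part in the proof, but the complexes $X_0,\dots,X_r$ still pass through every possible value of it. Indeed, for an exact triangle $U\to\Sigma^lU\to V\to\Sigma U$ over a local ring, with $l>0$, the Betti numbers satisfy
\[
\beta_i(V)\leq\beta_{i-l}(U)+\beta_{i-1}(U)\qquad\text{and}\qquad\beta_i(U)\leq\beta_{i-l}(U)+\beta_{i+1}(V).
\]
Hence $\cx U-1\leq\cx V\leq\cx U$. In the setting of Theorem~\ref{thm:main} and for any prime $\p$, each integer between $0$ and $\cx M_\p$ is therefore the complexity of some $(X_j)_\p$. This recovers \cite[Theorem~3.2]{Bergh}. The intermediate result \cite[Theorem~3.4]{DFG} arranges that each single cone lowers the complexity at a prescribed prime. We neither need nor claim this for our cones.
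\end{rem}

\section{Complete intersection injective dimension and quasi-injective resolutions}

Remark~\ref{rem:bounded} is symmetric in its two arguments. The injective statements therefore follow from the same construction, with no appeal to duality.

\begin{theorem}\label{thm:inj}
Let $R$ be a commutative Noetherian ring, and let $M\in\Dfb$ be nonzero. If $\ciid_RM<\infty$, then the complex $X$ of Proposition~\ref{prop:tower} has finite injective dimension.
\end{theorem}

\begin{proof}
Let $\m\in\Supp_RM$ be maximal, and choose a quasi-deformation $R_\m\to S\leftarrow Q$ with $\id_Q(S\otimes_RM)<\infty$. By property (1), we have $\id_Q(S\otimes_RX)<\infty$. Property (3) and Remark~\ref{rem:bounded} show that
\[
\Ext_S(S/\m S,S\otimes_RX)\cong S\otimes_{R_\m}\Ext_{R_\m}(\kk(\m),X_\m)
\]
is bounded, so $\id_{R_\m}X_\m<\infty$ by faithful flatness.

It remains to bound these numbers uniformly. Let $e$ be the smallest shift occurring in property (2), so that $\hinf X_\m=\hinf M_\m+e$. By \eqref{eq:AB} and \eqref{eq:ciAB},
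\[
\id_{R_\m}X_\m=\depth R_\m-\hinf M_\m-e=\ciid_{R_\m}M_\m-e.
\]
Since $X$ and $M$ have the same support, taking suprema gives $\id_RX=\ciid_RM-e<\infty$.
\end{proof}

\begin{cor}\label{cor:qid}
Let $R$ be a commutative Noetherian ring and $M$ a finitely generated $R$-module. If $\ciid_RM<\infty$, then $\qid_RM=\ciid_RM$. If $\ciuid_RM<\infty$, then $\qid_RM=\ciuid_RM$.
\end{cor}

\begin{proof}
We may assume $M\neq0$. Suppose that $\ciid_RM<\infty$. By Theorem~\ref{thm:inj}, the complex $X$ has a bounded injective resolution, and by property (2) this is a finite quasi-injective resolution of $M$.

For any finite quasi-injective resolution $I$ of $M$, the computation in the last paragraph of the preceding proof gives $\hinf I+\id_RI=\ciid_RM$. We have $-\inf I\geq\id_RI$, and equality is attained on replacing $I$ by a suitable bounded injective resolution of it. This proves the first assertion.

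If $\ciuid_RM<\infty$, then $\ciid_RM<\infty$, and the two agree by \eqref{eq:ciAB}. The second assertion follows.
\end{proof}

\begin{rem}
Corollary~\ref{cor:qid} removes the dualizing complex from \cite[Corollaries~4.2 and~4.3]{DFG}, and so answers the first part of \cite[Question~4.4]{DFG}. It does not decide whether finiteness of $\qpd$ or of $\qid$ descends along flat local maps in general.
\end{rem}

\end{document}
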